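\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the locally bounded solutions of Schilling's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $0<q<1$, consider the functions $f:\R\to\R$, measurable or not, which vanish for $|x|>q/(1-q)$ and satisfy
$$
4q\,f(qx)=f(x-1)+2f(x)+f(x+1),\qquad x\in\R.
$$
We prove that if $q<1/2$, then the zero function is the only one that is bounded near the origin, or near any other point $\sum_{n\ge1}\epsilon_nq^n$ with $\epsilon_n\in\{0,\pm1\}$. This settles Schilling's problem on bounded solutions in the whole range $q<1/2$, completing results of Baron and of Morawiec. The bound $1/2$ is sharp. The same conclusion holds when $1/q$ is a Pisot number in $(1,2)$. For arbitrary $q$, we show that some solution is continuous and non-zero at a point if and only if the Bernoulli convolution with parameter $q$ has a density in $L^2$.
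\end{abstract}

\section{Introduction}

For a real number $0<q<1$, put $Q=q/(1-q)$ and consider the problem
\begin{equation}\label{e-S}
\begin{split}
f(qx)&=\frac1{4q}\big(f(x-1)+2f(x)+f(x+1)\big)\quad\mbox{for all }x\in\R,\\
f(x)&=0\quad\mbox{for }|x|>Q.
\end{split}
\end{equation}
It arose in Schilling's work on spatially chaotic structures in solids \cite{Sch92}; see \cite{BaJa01,Gir02} for surveys. By a {\it solution} we mean any function $f:\R\to\R$ satisfying \eqref{e-S} at every point. No measurability is assumed. Every solution vanishes outside the compact set
$$
K_q:=\left\{\sum_{n=1}^\infty\epsilon_nq^n:\ \epsilon_n\in\{0,\pm1\}\right\},
$$
which equals $[-Q,Q]$ when $q\ge1/3$. Non-zero solutions exist for every $q$ (see Section \ref{S-4.1}), so the issue is how regular they can be. We study the following form of Schilling's problem, which goes back to Baron's paper \cite{Bar88} of 1988.

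\begin{ques}\label{ques}
For which $q$ is there a non-zero solution that is bounded in a neighbourhood of the origin or, more generally, of some point of $K_q$?
\end{ques}

Two observations are standard. Let $\nu_q$ be the {\it Bernoulli convolution}, normalized here as the distribution of $\frac12\sum_{n\ge1}\pm q^n$ with independent fair signs, and let $\mu_q=\nu_q*\nu_q$. First, if $\nu_q$ has a density $g\in L^2(\R)$, then $g*g$ is a continuous density of $\mu_q$. By the self-similarity of $\mu_q$, it satisfies \eqref{e-S} almost everywhere, hence everywhere. This gives the solution $\max\{1-|x|,0\}$ for $q=1/2$. By Solomyak's theorem \cite{Sol95}, it also gives a non-zero continuous solution for almost every $q\in(1/2,1)$.

Second, let $q<1/2$. Then $Q<1$, and \eqref{e-S} yields $f(q^nx)=(2q)^{-n}f(x)$ for $|x|<1-Q$. So a solution that is bounded near the origin vanishes on $(Q-1,1-Q)$. The difficulty is to get from this interval, which shrinks to a point as $q\to1/2$, to the rest of the line, where nothing is known about the size of $f$. Our main result does this for all $q<1/2$. Recall that an algebraic integer $\beta>1$ is a {\it Pisot number} if its other conjugates lie in the open unit disc.

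\begin{thm}\label{thm-main}
Suppose that $0<q<1/2$, or that $1/q$ is a Pisot number in $(1,2)$. If a solution of \eqref{e-S} is bounded in a neighbourhood of some point of $K_q$, then it vanishes identically.
\end{thm}

By the examples above, the bound $1/2$ cannot be improved. Nor can $K_q$ be enlarged, since every solution vanishes near every point outside $K_q$.

\begin{cor}
If $1/3\le q<1/2$, then every non-zero solution of \eqref{e-S} is unbounded on every non-degenerate subinterval of $[-Q,Q]$.
\end{cor}

Several cases of Theorem \ref{thm-main} were known. Baron \cite{Bar88} proved it for solutions bounded near the origin when $q\le\sqrt2-1=0.4142\ldots$. Morawiec \cite{Mor94} extended the range to
$$
q\le\frac{1-\sqrt[3]2+\sqrt[3]4}{3}=0.4424\ldots,
$$
for solutions bounded near a point of a certain explicit set. In \cite{Mor96} he found further sets of admissible points in smaller ranges of $q$, and obtained all of $K_q$ for $q\le1/3$. In \cite{Mor01} he obtained all of $[-Q,Q]$ for some special parameters. To our knowledge, the problem had remained open for general $q\in(0.4425,1/2)$ even at the origin, and for general $q\in(1/3,1/2)$ at an arbitrary point.

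Integrable solutions are easier to describe, since the Fourier transform shows that $f(x)\,dx$ is then a multiple of $\mu_q$. For this connection with Bernoulli convolutions, and for the role of Pisot numbers in it, see Derfel and Schilling \cite{DeSc96} and the survey \cite{Gir02}. That method gives no information on non-measurable solutions, or on solutions carried by a null set.

We also have two results that hold for every $q$. In the first, the equivalence of (ii) and (iii) is well known. What is new is that continuity at one point suffices.

\begin{thm}\label{thm-cont}
For each $q\in(0,1)$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There are a solution $f$ of \eqref{e-S} and a point $x_0$ such that $f$ is continuous at $x_0$ and $f(x_0)\ne0$.
\item There is a non-zero continuous solution of \eqref{e-S}.
\item $\nu_q$ has a density in $L^2(\R)$.
\end{enumerate}
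If these conditions fail, then every solution that is bounded near some point of $K_q$ is bounded on $\R$.
\end{thm}

\begin{thm}\label{thm-origin}
Let $q\in(0,1)$. If a solution of \eqref{e-S} is zero (resp.\ bounded, continuous) in a neighbourhood of the origin, then it is zero (resp.\ bounded, continuous) on $\R$.
\end{thm}

All three theorems rest on one continuation principle. Let $\M$ be the commutative ring of finitely supported real measures on $\R$ under convolution. For $a\in\M$ we write $a(y)$ for $a(\{y\})$. This ring acts on arbitrary functions $g:\R\to\R$ by
$$
(a*g)(x)=\sum_y a(y)\,g(x-y).
$$

\begin{defin}
A finite signed measure is {\it polynomial on} an open interval $J$ if its restriction to $J$ has the form $u(x)\,dx$, where $u$ is a polynomial, possibly zero.
\end{defin}

\begin{thm}\label{thm-key}
Let $q\in(0,1)$ and $\sigma\in\M$. Let $J$ be a bounded open interval on which $\sigma*\mu_q$ is not polynomial, and let $f$ be a solution of \eqref{e-S}. If $\sigma*f$ is zero (resp.\ bounded, continuous) on $J$, then $f$ is zero (resp.\ bounded, continuous) on $\R$.
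\end{thm}

Here is the idea. Iterating \eqref{e-S} expresses $f$ as a combination of small copies of itself. For $q>1/3$ these copies overlap heavily. Using Dirichlet's approximation theorem, we construct $c\in\M$ with arbitrarily short support such that the copies making up $c*f$ gather in separate clusters along an arithmetic progression. The values of $f$ on $J$ then determine one whole non-zero cluster, and a single cluster determines $f$.

Section \ref{S-2} contains the proof of Theorem \ref{thm-key}. The other theorems are deduced in Section \ref{S-3}. Section \ref{S-4} describes what remains of Question \ref{ques} for $q>1/2$.

\section{Convolutions with gaps and the proof of Theorem \ref{thm-key}}
\label{S-2}

Fix $q\in(0,1)$. Write $\beta=1/q$, $\mu=\mu_q$ and $\nu=\nu_q$, and set
$$
p_j=\tfrac14\big(\delta_{-q^j}+2\delta_0+\delta_{q^j}\big),\qquad P_k=p_1*\cdots*p_k.
$$
Then $P_k\to\mu$ weakly. Let $\mu^{(k)}$ be the image of $\mu$ under $x\mapsto q^kx$. For a solution $f$, let $f_k(x)=\beta^kf(\beta^kx)$. Equation \eqref{e-S} says that $f_{k-1}=p_k*f_k$. Hence
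\begin{equation}\label{e-it}
f=P_k*f_k,\qquad \mu=P_k*\mu^{(k)}\qquad(k\ge1).
\end{equation}
Both $f_k$ and $\mu^{(k)}$ vanish outside $[-Qq^k,Qq^k]$. Since $\supp P_k\subset K_q$, this shows in particular that $f$ vanishes outside $K_q$.

We write $\|x\|$ for the distance from $x$ to $\Z$, and $\widehat\lambda(\xi)=\int e^{-2\pi i\xi x}\,d\lambda(x)$. For $t>0$, let
$$
\Delta_t=2\delta_0-\delta_t-\delta_{-t}=-\delta_{-t}*(\delta_0-\delta_t)*(\delta_0-\delta_t).
$$

We need three lemmas. The first one creates the gaps.

\begin{lem}\label{lem-gap}
Let $\sigma\in\M$ and $\varepsilon>0$. There exist integers $k>m\ge1$, positive numbers $t_{m+1},\ldots,t_k$, a number $T\in(0,\varepsilon)$ and a measure $c\in\M$ such that:
\begin{enumerate}[\upshape(1)]
\item $t_{m+1}+\cdots+t_k\le\varepsilon$, and both $c$ and $p_{m+1}*\cdots*p_k$ are supported in $[-\varepsilon,\varepsilon]$;
\item $c*p_{m+1}*\cdots*p_k=\Delta_{t_{m+1}}*\cdots*\Delta_{t_k}$;
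\item $Qq^k\le T/5$, and $\supp(\sigma*c*P_k)\subset T\Z+[-T/5,T/5]$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $m\ge1$ with $\sum_{j>m}60j^2q^j\le\varepsilon$. By Dirichlet's theorem on simultaneous approximation, there is an integer $L>1/\varepsilon$ such that
\begin{equation}\label{e-D1}
\|Ly\|\le\frac1{15}\quad(y\in\supp\sigma),\qquad
\|Lq^j\|\le\frac1{15m}\quad(1\le j\le m).
\end{equation}
Put $T=1/L$ and choose $k>m$ with $Qq^k\le T/5$. For each $m<j\le k$, Dirichlet's theorem applied to the single number $Lq^j$ gives an integer $1\le n_j\le30j^2$ with $\|n_jLq^j\|\le1/(30j^2)$. Put $t_j=2n_jq^j$. Then
\begin{equation}\label{e-D2}
q^j<t_j\le60j^2q^j,\qquad \|Lt_j\|\le\frac1{15j^2}.
\end{equation}
The point is that the upper bound for $t_j$ does not depend on $L$.

For even $N\ge2$ we have the identity of Laurent polynomials
$$
-4z^{1-N}\left(\sum_{i=0}^{N-1}(-z)^i\right)^2\cdot\frac{z^{-1}+2+z}{4}=2-z^N-z^{-N}.
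$$
The factor in front of the dot involves only exponents between $1-N$ and $N-1$. Substituting $z=\delta_{q^j}$ and $N=2n_j$, we obtain $c_j\in\M$, supported in $[-t_j,t_j]$, with $c_j*p_j=\Delta_{t_j}$. Let $c=c_{m+1}*\cdots*c_k$. Then (2) holds, and (1) follows from \eqref{e-D2} and the choice of $m$.

By (2), we have $\sigma*c*P_k=\sigma*P_m*\Delta_{t_{m+1}}*\cdots*\Delta_{t_k}$. Every atom of this measure has the form
$$
x=y+\sum_{j=1}^m\epsilon_jq^j+\sum_{j=m+1}^k\epsilon_jt_j,\qquad y\in\supp\sigma,\quad\epsilon_j\in\{0,\pm1\}.
$$
Since $\sum_{j>m}j^{-2}\le1$, the bounds \eqref{e-D1} and \eqref{e-D2} give $\|Lx\|\le1/5$. This proves (3).
\end{proof}

The second lemma recovers a function from one cluster.

\begin{lem}\label{lem-dec}
Let $a\in\M$ be non-zero, and let $g:\R\to\R$ vanish outside a bounded interval. If $a*g$ is zero (resp.\ bounded, continuous) on $\R$, then so is $g$.
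\end{lem}

\begin{proof}
After translating $a$ and multiplying it by a constant, we may assume that $a=\delta_0-b$, where $\supp b\subset[\eta,\infty)$ for some $\eta>0$. For every $n\ge1$,
$$
g=\sum_{i=0}^{n-1}b^{*i}*(a*g)+b^{*n}*g.
$$
Suppose that $g$ vanishes outside $[-R,R]$. If $n\eta>2R+1$, the last term vanishes on $(-\infty,R+1)$. On this half-line $g$ is therefore a finite linear combination of translates of $a*g$. On $(R,\infty)$ it is zero. The lemma follows.
\end{proof}

The measure $c$ in Lemma \ref{lem-gap} is signed, so a cluster could cancel completely. The third lemma will show that this cannot happen throughout $J$. Its proof uses the classical continuation of mean-periodic functions (cf.\ \cite{Kah59}).

\begin{lem}\label{lem-pol}
Let $F:\R\to\R$ be continuous and let $I$ be a bounded open interval. Suppose that for every $\varepsilon>0$ there exist $r\ge1$ and $t_1,\ldots,t_r>0$ such that
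$$
t_1+\cdots+t_r\le\varepsilon\qquad\mbox{and}\qquad
\Delta_{t_1}*\cdots*\Delta_{t_r}*F=0\ \mbox{ on } I.
$$
Then $F$ coincides with a polynomial on $I$.
\end{lem}

\begin{proof}
Write $I=(u,v)$. Fix one product $D_0=\Delta_{t_1}*\cdots*\Delta_{t_r}$ as in the hypothesis, with $s:=\sum t_i<(v-u)/2$, and put $\tau=\min t_i$. Then $D_0(\pm s)=(-1)^r$, and all other atoms of $D_0$ lie in $[-s+\tau,s-\tau]$. So for any function $U$, the relation $(D_0*U)(x)=0$ is equivalent to
\begin{equation}\label{e-rec}
U(x+s)=(-1)^{r+1}\sum_{y\ne-s}D_0(y)\,U(x-y).
\end{equation}
Start with $U=F$ on $(u-s,v+s)$. The right-hand side of \eqref{e-rec} is defined and continuous for $x\in(u,v+\tau)$, and it agrees with the left-hand side for $x\in(u,v)$. Thus \eqref{e-rec} extends $U$ continuously by a length $\tau$ to the right. Solving for $U(x-s)$ instead extends it to the left. By repeating these steps, we obtain a continuous $U:\R\to\R$ with
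$$
U=F\ \mbox{ on }(u-s,v+s),\qquad D_0*U=0\ \mbox{ on }\R.
$$
The same recursions show that if $D_0*V=0$ on $\R$ and $V=0$ on $I$, then $V=0$ on $\R$. Here we use that $I$ is longer than $2s$.

If $W$ is continuous and $W(x)-W(x-t)=O((1+|x|)^d)$ for some $t>0$ and $d\ge0$, then telescoping gives $W(x)=O((1+|x|)^{d+1})$. Applying this $2r$ times, we see that $U$ has at most polynomial growth. So $U$ is a tempered distribution.

Now let $0<\varepsilon\le s$, and let $D=\Delta_{t'_1}*\cdots*\Delta_{t'_{r'}}$ be given by the hypothesis for this $\varepsilon$. The function $V=D*U$ satisfies $D_0*V=0$ on $\R$, and $V=D*F=0$ on $I$. Hence $D*U=0$ on $\R$, that is, $\widehat D\,\widehat U=0$. But
$$
\widehat D(\xi)=\prod_{i=1}^{r'}\big(2-2\cos(2\pi t'_i\xi)\big)
$$
has no zero with $0<|\xi|<1/\varepsilon$. Letting $\varepsilon\to0$, we find that $\widehat U$ is supported in $\{0\}$. Therefore $U$ is a polynomial.
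\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
The argument has three steps.

\medskip
{\it Step 1.} We choose the parameters. If $\sigma*\mu$ were polynomial on every open interval whose closure lies in $J$, it would be polynomial on $J$. So we may fix an open interval $I$, with $\overline I\subset J$, on which $\sigma*\mu$ is not polynomial. Denote by $I_\eta$ the open $\eta$-neighbourhood of $I$.

The function
$$
F(x)=\int\max\{x-y,0\}\,d(\sigma*\mu)(y)
$$
is continuous, and $F''=\sigma*\mu$ in the sense of distributions. Hence $F$ is not a polynomial on $I$. By Lemma \ref{lem-pol}, there is $\varepsilon>0$ such that
\begin{equation}\label{e-no}
\Delta_{s_1}*\cdots*\Delta_{s_r}*F\not\equiv0\ \mbox{ on }I
\quad\mbox{whenever } s_i>0 \mbox{ and } \sum_{i=1}^r s_i\le2\varepsilon.
\end{equation}
Decreasing $\varepsilon$, we may also assume that $I_{6\varepsilon}\subset J$. Take $m$, $k$, $t_j$, $T$ and $c$ from Lemma \ref{lem-gap}, and put
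$$
a=\sigma*c*P_k.
$$

\medskip
{\it Step 2.} We claim that $a$ has an atom in $I_{4\varepsilon}$.

Suppose not. Since $\mu^{(k)}$ is supported in $[-T/5,T/5]\subset[-\varepsilon,\varepsilon]$, the measure $c*\sigma*\mu=a*\mu^{(k)}$ vanishes on $I_{3\varepsilon}$. Convolve it with $p_{m+1}*\cdots*p_k$. By Lemma \ref{lem-gap}(1) and (2), we get
$$
D*\sigma*\mu=0\ \mbox{ on }I_{2\varepsilon},\qquad\mbox{where } D=\Delta_{t_{m+1}}*\cdots*\Delta_{t_k}.
$$
Thus $D*F$ is affine on $I_{2\varepsilon}$, and so $\Delta_\varepsilon*D*F=0$ on $I$. As $\varepsilon+\sum t_j\le2\varepsilon$, this contradicts \eqref{e-no}.

\medskip
{\it Step 3.} For $n\in\Z$, let $a_n$ be the restriction of $a$ to $[nT-T/5,\,nT+T/5]$. By Lemma \ref{lem-gap}(3), we have $a=\sum_na_n$, and $a_n*f_k$ vanishes outside
$$
C_n=[nT-2T/5,\;nT+2T/5].
$$
By Step 2, we can fix $n$ such that $a_n$ has an atom in $I_{4\varepsilon}$. The open interval $B=(nT-T/2,\,nT+T/2)$ contains $C_n$ and meets no other $C_{n'}$. It lies in $I_{5\varepsilon}$, because $T<\varepsilon$. By \eqref{e-it},
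\begin{equation}\label{e-block}
a_n*f_k=a*f_k=c*(\sigma*f)\qquad\mbox{on }B.
\end{equation}
Since $\supp c\subset[-\varepsilon,\varepsilon]$, the right-hand side involves only values of $\sigma*f$ on $I_{6\varepsilon}\subset J$.

Now assume that $\sigma*f$ is zero (resp.\ bounded, continuous) on $J$. By \eqref{e-block}, $a_n*f_k$ has the same property on $B$. It vanishes outside the compact subset $C_n$ of $B$, so it has this property on $\R$. As $a_n\ne0$, Lemma \ref{lem-dec} transfers the property to $f_k$, and hence to $f$.
\end{proof}

\section{Bounded solutions and the proofs of Theorems \ref{thm-main}, \ref{thm-cont} and \ref{thm-origin}}
\label{S-3}

We keep the notation of Section \ref{S-2}. The following lemma verifies the hypothesis of Theorem \ref{thm-key} in the cases we need most.

\begin{lem}\label{lem-unb}
Suppose that $\mu$ does not have a bounded density. Let $\sigma\in\M$ be non-negative with $\sigma(0)=1$. Then $\sigma*\mu$ is not polynomial on any bounded open interval $J$ that meets $K_q$.
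\end{lem}

\begin{proof}
For large $k$ there is an atom $z$ of $P_k$ with $[z-Qq^k,z+Qq^k]\subset J$. By \eqref{e-it},
$$
\sigma*\mu\ \ge\ \mu\ \ge\ P_k(z)\,\delta_z*\mu^{(k)}.
$$
If $\sigma*\mu$ were polynomial on $J$, its density would be bounded there. Then $\mu^{(k)}$, and hence $\mu$, would have a bounded density.
\end{proof}

The atoms of $P_k$ lie in $q^kY$, where
$$
Y=\left\{\sum_{i=0}^n\epsilon_i\beta^i:\ \epsilon_i\in\{0,\pm1\},\ n\ge0\right\}.
$$
For a Pisot number $\beta\in(1,2)$ we use two classical facts. By Garsia \cite[Lemma 1.51]{Gar62}, the non-zero values at $\beta$ of polynomials with coefficients in $\{0,\pm1,\pm2\}$ have modulus at least some $\kappa>0$. By Erd\H{o}s \cite{Erd39}, $\widehat\nu(\xi)$ does not tend to $0$ as $\xi\to\infty$.

\begin{lem}\label{lem-atom}
Suppose that $\beta>2$, or that $\beta$ is a Pisot number in $(1,2)$. Then:
\begin{enumerate}[\upshape(1)]
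\item every bounded interval contains only finitely many points of $Y$;
\item $P_k(z)\le P_k(0)$ for all $k$ and $z$;
\item $\beta^kP_k(0)\to\infty$ as $k\to\infty$, and $\mu$ does not have a bounded density.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the Pisot case, distinct points of $Y$ are at least $\kappa$ apart. If $\beta>2$ and $\epsilon_n\ne0$, then
$$
\left|\sum_{i=0}^n\epsilon_i\beta^i\right|\ge\beta^n-\frac{\beta^n-1}{\beta-1}\ge\frac{\beta-2}{\beta-1}\,\beta^n,
$$
which tends to infinity with $n$.

(2) Let $R_k$ be the distribution of $\frac12\sum_{j=1}^k\pm q^j$. It is symmetric and $P_k=R_k*R_k$. By the Cauchy--Schwarz inequality,
$$
P_k(z)=\sum_yR_k(y)R_k(z-y)\le\sum_yR_k(y)^2=P_k(0).
$$

(3) If $\beta>2$, the first assertion follows from $P_k(0)\ge2^{-k}$. In the Pisot case, suppose that $P_k(0)\le Cq^k$ for infinitely many $k$. For these $k$ and any bounded open interval $I$, part (2) gives
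$$
P_k(I)\le Cq^k\left(\frac{|I|}{\kappa q^k}+1\right).
$$
In the limit, $\mu(I)\le C|I|/\kappa$. So $\mu$ is absolutely continuous, and $\widehat\nu^{\,2}=\widehat\mu$ tends to $0$ at infinity. This contradicts Erd\H{o}s's theorem.

In both cases the second assertion follows from the first, because $\mu([-Qq^k,Qq^k])\ge P_k(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We apply Theorem \ref{thm-key} twice. Let $f$ be a solution that is bounded on a bounded open interval $J$ meeting $K_q$.

\medskip
{\it Step 1.} By Lemmas \ref{lem-atom}(3) and \ref{lem-unb}, $\mu$ is not polynomial on $J$. Theorem \ref{thm-key} with $\sigma=\delta_0$ shows that $M:=\sup_{\R}|f|$ is finite.

\medskip
{\it Step 2.} The set $Y_0=Y\cap[-Q-1,Q+1]$ is finite by Lemma \ref{lem-atom}(1). Put
$$
\sigma_k=\sum_{y\in Y_0}\frac{P_k(q^ky)}{P_k(0)}\,\delta_y.
$$
(Limits of weights normalized in this way were studied by Batsis and Kempton \cite{BaKe21}; we need only a convergent subsequence.) If $|x|<1$, then $f(x-y)=0$ for $y\in Y\setminus Y_0$. So \eqref{e-it} gives
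$$
f(q^kx)=\beta^k\sum_{y\in Y}P_k(q^ky)f(x-y)=\beta^kP_k(0)\,(\sigma_k*f)(x).
$$
By Lemma \ref{lem-atom}(3), it follows that
$$
|(\sigma_k*f)(x)|\le\frac{M}{\beta^kP_k(0)}\longrightarrow0\qquad(|x|<1).
$$
By Lemma \ref{lem-atom}(2), the weights of $\sigma_k$ lie in $[0,1]$. Along a subsequence they converge to the weights of a non-negative measure $\sigma$ on $Y_0$ with $\sigma(0)=1$. Hence $\sigma*f=0$ on $(-1,1)$. By Lemma \ref{lem-unb}, $\sigma*\mu$ is not polynomial on $(-1,1)$. Theorem \ref{thm-key} now gives $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cont}]
The implication (iii)$\Rightarrow$(ii) was shown in the introduction, and (ii)$\Rightarrow$(i) is trivial. Assume from now on that (iii) fails. For $\eta>0$,
$$
\int|\widehat\nu(\xi)|^2e^{-\pi\eta^2\xi^2}\,d\xi=\int\eta^{-1}e^{-\pi x^2/\eta^2}\,d\mu(x).
$$
The left-hand side tends to infinity as $\eta\to0$, so $\mu$ does not have a bounded density. The last assertion of the theorem therefore follows from Lemma \ref{lem-unb} and Theorem \ref{thm-key}.

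It remains to show that (i) fails. Suppose that a solution $f$ is continuous at $x_0$ with, say, $f(x_0)>0$. Then $x_0\in K_q$ and $f$ is bounded near $x_0$. Hence $M:=\sup_\R|f|$ is finite.

Since $f$ need not be measurable, we use a Banach integral. The discrete abelian group $\R/\Z$ has an invariant mean \cite{Gre69}. For a bounded function $g$ with bounded support, let $\Lambda(g)$ be the mean of the periodic function $\sum_{n\in\Z}g(\cdot+n)$. Then $\Lambda$ is linear, positive and translation invariant. By the uniqueness of Haar measure on the circle, $\Lambda(\varphi)=\int\varphi\,dx$ for $\varphi\in C_c(\R)$. By positivity, $|\Lambda(g)|\le\ell\sup|g|$ whenever $g$ vanishes outside an interval of length $\ell$.

In particular $|\Lambda(f_k)|\le2QM$, so $\Lambda(f_k)$ tends to a limit $\alpha$ along a subsequence. Let $\varphi\in C_c(\R)$ have modulus of continuity $\omega$. By \eqref{e-it} and translation invariance,
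$$
\Lambda(f\varphi)=\sum_zP_k(z)\,\Lambda\big(f_k\,\varphi(\cdot+z)\big).
$$
Consequently
$$
\left|\Lambda(f\varphi)-\Lambda(f_k)\int\varphi\,dP_k\right|\le2QM\,\omega(Qq^k),
$$
and in the limit $\Lambda(f\varphi)=\alpha\int\varphi\,d\mu$.

If $\varphi\ge0$ is non-zero and supported close enough to $x_0$, then $f\varphi\ge\frac12f(x_0)\varphi$, and so $\Lambda(f\varphi)>0$. Hence $\alpha>0$. For every non-negative $\varphi\in C_c(\R)$ we now have
$$
\int\varphi\,d\mu=\frac{\Lambda(f\varphi)}{\alpha}\le\frac M\alpha\int\varphi\,dx.
$$
Thus $\mu$ has a bounded density, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-origin}]
By Theorem \ref{thm-key} with $\sigma=\delta_0$, it suffices to show that $\mu$ is not polynomial on any interval $(-\eta,\eta)$. Suppose that it has a polynomial density of degree less than $2r$ there. Take $0<t<\eta/(2r)$. Then $\Delta_t^{*r}*\mu$ vanishes on $(-\eta/2,\eta/2)$. Let $\varphi$ be a smooth, real, even function with compact support in $(-\eta/4,\eta/4)$ and integral $1$. Integrating $\varphi*\varphi$ against $\Delta_t^{*r}*\mu$ gives
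$$
\int\big(2-2\cos(2\pi t\xi)\big)^r\,\widehat\nu(\xi)^2\,\widehat\varphi(\xi)^2\,d\xi=0.
$$
This is impossible, since the integrand is continuous, non-negative, and positive for small $\xi\ne0$.
\end{proof}

\section{Concluding remarks and open questions}
\label{S-4}

\subsection{}\label{S-4.1}
Some regularity assumption is necessary in Theorem \ref{thm-main}, because \eqref{e-S} has non-zero solutions for every $q\in(0,1)$. We record a short argument, without any claim of novelty.

Since $K_q$ is uncountable, we can choose $x_0\in K_q\setminus\mathbb Q(q)$. The sets $O_n=\beta^nx_0+\Z[q,\beta]$, $n\in\Z$, are pairwise disjoint, and they satisfy $O_n+1=O_n$ and $qO_{n+1}=O_n$. Let $O$ be their union, and set $f=0$ outside $O\cap[-Q,Q]$. The functional equation then holds for $x\notin O$. Its instances with $x\in O$, together with the condition $f(x_0)=1$, form a linear system in which each equation has finitely many unknowns. Such a system is solvable as soon as each finite subsystem is.

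A finite subsystem involves only $x\in\bigcup_{n\le N}O_n$ for some $N\ge1$. Write $x_0=z+q^Nx_N$, where $z\in\supp P_N$ and $x_N\in K_q\cap O_N$. Let $f$ be the indicator function of $\{x_N\}$ on $O_N$, and define it on $O_{N-1},O_{N-2},\ldots$ by the functional equation. Since $q(Q+1)=Q$, it vanishes outside $[-Q,Q]$. Moreover $f(x_0)=\beta^NP_N(z)>0$, so a multiple of $f$ solves the subsystem.

\subsection{}
Our results do not decide Question \ref{ques} for every $q>1/2$. By Theorem \ref{thm-cont}, what is left is to determine when $\nu_q$ has a density in $L^2$, and whether, in the opposite case, there can be a non-zero bounded solution. Such a solution would be discontinuous at every point where it is non-zero.

Step 2 in the proof of Theorem \ref{thm-main} excludes such solutions by using that $Y$ has no finite accumulation point. By a theorem of Akiyama and Komornik \cite{AkKo13}, for $\beta<2$ this holds only when $\beta$ is a Pisot number. Other parameters therefore need a further argument. This leads to two questions.

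\begin{itemize}
\item If \eqref{e-S} has a non-zero bounded solution, must $\nu_q$ have a density in $L^2$? Natural test cases are the reciprocals of the quartic Salem numbers in $(1,2)$, for which $\nu_q$ is singular according to the recent preprint \cite{OAI26}.
\item For $q<1/2$, does Theorem \ref{thm-main} remain true if the solution is only assumed to be bounded on $J\setminus E$, where $J$ is an open interval meeting $K_q$ and $E$ is the union of finitely many cosets of $\Z[q,q^{-1}]$ disjoint from $\mathbb Q(q)$?
\end{itemize}

\end{document}
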